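# Excitation of Gravitational-Led and Scalar-Led Quasi-Normal Modes of Spinning Black Holes in Scalar-Gauss-Bonnet Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole (BH) in scalar-Gauss-Bonnet (sGB) gravity rings in two families of quasi-normal modes (QNMs), gravitational-led and scalar-led, and both enter the gravitational wave (GW) signal. Merger simulations have found changes of order 10% in the amplitudes of the first family, but could not measure the second. In this paper we calculate both in closed form, at leading order for large azimuthal number $m$. The result holds for any subextremal spin and any fixed overtone, and to all orders in $\lambda m^2$, where $\lambda$ is the coupling. The amplitudes are controlled by one mixing angle, $\tan2\alpha=24\lambda m^2/(r_0+3M)^2$, with $M$ the remnant mass and $r_0$ its light-ring radius. For any progenitor, the scalar-led amplitude in the strain is $-\tan\alpha$ times its amplitude in the scalar wave. For a small BH of mass $M_2$ plunging from the innermost stable circular orbit, the ratio of scalar-led to gravitational-led strain is $-12\lambda^2m^2/[M_2^2(r_0+3M)^2]$. When $\lambda m^2\sim M^2$, the individual amplitudes change at order unity, although the background is weakly coupled. A sum rule keeps the waveform itself close to that of general relativity.

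## I. Introduction

The remnant of a binary black hole (BBH) merger relaxes by emitting QNMs. Their frequencies characterize the remnant, while their amplitudes record how it was formed [1]. In general relativity (GR), the amplitudes are obtained from Green's functions [2], from fits to numerical relativity [3], and from plunging-particle calculations [4]. Ringdown tests of other theories need the same information.

In sGB gravity a scalar field couples to the Gauss-Bonnet invariant, and the spectrum contains gravitational-led and scalar-led modes [5]. For spinning BHs, the frequencies of several modes are known numerically at second order in the coupling [6]. For non-spinning BHs, Bryant et al. [7] found the large-multipole frequencies analytically, and noticed that the limits of large multipole and small coupling do not commute.

Much less is known about the amplitudes. Both families are seen in the scalar radiation of mergers [8], and the scalar-led modes must also enter the strain [9]. Searches treat their amplitudes as free parameters [10]. Hu, Doneva, Yazadjiev and Shao [11] simulated mergers of mass ratio 1.2 up to nearly the loss of hyperbolicity. They found amplitude changes of about 2% for the 220 mode and about 10% for higher modes, but could not extract a scalar-led amplitude. Later simulations also found no scalar-led component in the quadrupolar strain [12].

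The closest perturbative work is that of Macedo et al. [13]. They fitted the amplitudes of both families in time evolutions of parametrized coupled equations on a Schwarzschild background, and expanded them to second order in the coupling. Nearly degenerate modes of coupled fields were studied for the Einstein-Maxwell-axion system in Ref. [14].

In this paper we obtain the amplitudes of both families analytically, for spinning BHs and without expanding in $\lambda m^2$. To our knowledge this has not been done before. We borrow the two-state description used for photon-axion and photon-graviton conversion [15], and apply it at the light ring. The main results are Eq. (20), which holds for any progenitor, Eq. (22), which gives the response to a prescribed source, and Eq. (25), which has no free parameter and applies at small mass ratio.

The derivation is an asymptotic expansion in $1/m$ of the usual WKB type. We track the order of the neglected terms but do not bound their coefficients. The results therefore do not replace simulations for the 220 mode.

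Section II derives the coupling between short tensor and scalar waves, and Sec. III collects the required properties of Kerr modes. Section IV constructs the coupled modes and checks them against published frequencies. The amplitudes are calculated in Sec. V, and scalarized remnants are treated in Sec. VI. We conclude in Sec. VII.

## II. Perturbations in Scalar-Gauss-Bonnet Gravity

We set $G=c=1$ and use the normalization of Ref. [11],

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-\frac12\nabla_\mu\varphi\nabla^\mu\varphi+f(\varphi)\mathcal R^2_{\rm GB}\right].\tag{1}
$$

Until Sec. VI we take the shift-symmetric coupling $f=\lambda\varphi$ with $\lambda>0$. The remnant has mass $M$ and spin parameter $a$, with $|a|<M$. In terms of $\zeta=\lambda/M^2$, its scalar field $\bar\varphi$ is $O(\zeta)$ and its metric is Kerr up to $O(\zeta^2)$ [6,16].

We consider modes $lmn$ with $m>0$ and ${\rm Re}\,\omega>0$. Counter-rotating modes correspond to $a<0$. The limit studied is

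$$
m\to\infty,\qquad j\equiv l-m,\ n,\ a/M\ \text{fixed},\qquad \zeta m^2\ \text{bounded}.\tag{2}
$$

Let $h_{\mu\nu}$ and $\chi$ be the metric and scalar perturbations, with sources $T^{\mu\nu}$ and $J$. On a Ricci-flat background with Weyl tensor $C_{\mu\nu\rho\sigma}$, the two-derivative part of $\delta\mathcal R_{\rm GB}^2$ is $2C^{\mu\nu\rho\sigma}\delta R_{\mu\nu\rho\sigma}=-4C^{\mu\nu\rho\sigma}\nabla_\mu\nabla_\rho h_{\nu\sigma}$. The Lagrangian of the perturbations is therefore

$$
16\pi\mathcal L=\mathcal L_{\rm GR}[h]-\tfrac12(\nabla\chi)^2-4\lambda\chi\,C^{\mu\nu\rho\sigma}\nabla_\mu\nabla_\rho h_{\nu\sigma}+16\pi\left(\tfrac12T^{\mu\nu}h_{\mu\nu}+J\chi\right)+\dots\tag{3}
$$

Each derivative of a perturbation counts as one power of $m$. The displayed coupling is thus $O(\zeta m^2)$, and its second-order effect is $O(\zeta^2m^4)$.

The omitted terms are of two kinds. Those linear in $\zeta$ couple $h$ to $\chi$ with at most one derivative, and are $O(\zeta m)$. The others are $O(\zeta^2m^2)$, because the field equations are of second order. Both kinds give relative corrections of at most $O(1/m)$.

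Consider a short wave with null wave vector $k$ in the equatorial plane, with $k_t=-\omega$ and $k_\phi=m$. Let $z$ be the unit normal to the plane, and let $e$ be a unit vector orthogonal to $z$ and $k$. Up to gauge terms $k_{(\mu}v_{\nu)}$, which drop out of the coupling,

$$
h_{\mu\nu}=H\,(z_\mu z_\nu-e_\mu e_\nu)+2H_\times z_{(\mu}e_{\nu)}.\tag{4}
$$

At infinity $H$ is the usual polarization $h_+$.

On the equator, the Kerr Weyl tensor in the Carter frame has the same components as the Schwarzschild one in the static frame. In the Carter frame $k_{\hat\phi}=(m-a\omega)/r$. The tidal tensor $\mathcal E_{\nu\sigma}=C_{\mu\nu\rho\sigma}k^\mu k^\rho$ then has

$$
\mathcal E_{zz}=\frac M{r^3}\left(k_{\hat t}^2-k_{\hat r}^2+2k_{\hat\phi}^2\right)=\frac{3M(m-a\omega)^2}{r^5}.\tag{5}
$$

Tracelessness gives $\mathcal E_{ee}=-\mathcal E_{zz}$, and reflection symmetry gives $\mathcal E_{ze}=0$. For transverse traceless waves, $\mathcal L_{\rm GR}\simeq-\frac14\nabla_\rho h_{\mu\nu}\nabla^\rho h^{\mu\nu}$. The source-free principal part of Eq. (3) becomes

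$$
-\tfrac12(\nabla H)^2-\tfrac12(\nabla H_\times)^2-\tfrac12(\nabla\chi)^2+\lambda\,\mathcal C\,\chi H,\qquad \mathcal C=\frac{24M(m-a\omega)^2}{r^5}.\tag{6}
$$

Thus $H$ and $\chi$ have the same normalization, and $H_\times$ does not couple at this order.

## III. Kerr Modes at Large Multipole

Let $\Delta=r^2-2Mr+a^2$, with roots $r_\pm$. The light ring has radius $r_0$, impact parameter $b$ and angular velocity $\Omega=1/b$. With $P_0=r^2+a^2-ab$, the radial potential of equatorial null geodesics with this impact parameter is

$$
V_0=P_0^2-\Delta(b-a)^2=r(r-r_0)^2(r+2r_0).\tag{7}
$$

Comparing coefficients gives $b^2-a^2=3r_0^2$ and $M(b-a)^2=r_0^3$, so

$$
a=\tfrac12\sqrt{r_0/M}\,(3M-r_0),\qquad b=\tfrac12\sqrt{r_0/M}\,(3M+r_0),\tag{8}
$$

with $M<r_0<4M$. On the ring,

$$
k_0^t=\frac{m\Omega}{r_0^2}\left[\frac{(r^2+a^2)P_0}{\Delta}+a(b-a)\right]_{r_0}=m\Omega\,\frac{r_0+3M}{r_0-M}.\tag{9}
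$$

The QNMs of Kerr in the limit (2) have frequencies [17]

$$
\omega=m\Omega+\left(j+\tfrac12\right)\gamma-i\left(n+\tfrac12\right)\gamma+O(1/m),\qquad\gamma=\frac{\sqrt3\,(r_0-M)}{r_0(r_0+3M)},\tag{10}
$$

and profiles

$$
\psi=\mathcal A(r,\theta)\,e^{-i\omega t+im\phi+imZ(r)},\qquad Z'=\frac{\Omega\sqrt{V_0}}{\Delta},\tag{11}
$$

where $\sqrt{V_0}=(r-r_0)\sqrt{r(r+2r_0)}$. The prefactor $\mathcal A$ confines the mode to $|\cos\theta|\lesssim m^{-1/2}$. Near the ring, $\psi$ is a product of Hermite functions of orders $n$ and $j$.

For each $(j,n)$ there is one scalar mode, of frequency $\omega_0$, and there are two tensor modes, of frequency $\omega_2$, polarized along $H$ and $H_\times$. The amplitude of a short GW obeys the scalar transport equation [18], so all three share the profile (11) at leading order. Different pairs $(j,n)$ are separated in frequency by at least $\gamma+O(1/m)$. The separation within a triplet is much smaller. In Appendix A we show that, at leading order,

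$$
d\equiv\frac{\omega_0-\omega_2}2=\frac{2M}{r_0^3\,k_0^t}.\tag{12}
$$

Under equatorial reflection, the scalar and $H$ modes have parity $(-1)^j$. The $H_\times$ mode has the opposite parity, so it decouples from them exactly.

A non-precessing merger is reflection-even. It therefore excites the polar $H$ mode and the scalar mode when $j$ is even, and only the axial $H_\times$ mode when $j$ is odd. In particular, the 210 mode of a reflection-symmetric simulation is axial, rather than polar as assumed in Ref. [11]. Modes with odd $j$ have no scalar-led partner in such a merger, and we take $j$ even from now on.

## IV. Coupled Modes of a Single BH

### A. Mixing angle

Let $h^{(2)}$ and $\chi^{(0)}$ be the exact polar and scalar Kerr modes, normalized to have the same leading profile. We look for an sGB mode of frequency $\omega=\omega_2+O(1/m)$ in the form

$$
h=C_1e^{-i(\omega-\omega_2)t}h^{(2)},\qquad\chi=C_2e^{-i(\omega-\omega_0)t}\chi^{(0)},
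$$

with slowly varying, time-independent envelopes $C_i$. The Kerr modes solve the uncoupled equations exactly, so only the coupling and the derivatives of the prefactors survive. On the equator, Eq. (6) gives

$$
\begin{aligned}
2ik^r\partial_rC_1+2k^t(\omega-\omega_2)C_1+\lambda\mathcal C\,C_2&=0,\\
2ik^r\partial_rC_2+2k^t(\omega-\omega_0)C_2+\lambda\mathcal C\,C_1&=0,
\end{aligned}\tag{13}
$$

where $k^r=m\Omega\sqrt{V_0}/r^2$.

The terms kept are $O(1)$, so $\partial_rC_i=O(1/m)$. The dropped terms, $\Box C_i$ and $\nabla C_i\cdot\nabla\ln\mathcal A$, are then $O(1/m)$. The one exception occurs for $n>0$ within $m^{-1/2}$ of the ring, where the second term is $O(m^{-1/2})$. There it is proportional to the derivative of the Hermite polynomial, which is orthogonal to the mode. It only admixes the overtone $n-1$, with weight $O(m^{-3/2})$.

Since $k^r$ vanishes at $r_0$, a smooth solution of Eq. (13) must satisfy, at the ring,

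$$
\begin{pmatrix}\omega_2&-\kappa\\-\kappa&\omega_0\end{pmatrix}\begin{pmatrix}C_1\\C_2\end{pmatrix}=\omega\begin{pmatrix}C_1\\C_2\end{pmatrix}.\tag{14}
$$

Using $M(b-a)^2=r_0^3$, we have $\mathcal C(r_0)=24m^2\Omega^2/r_0^2$, and

$$
\kappa=\frac{\lambda\,\mathcal C(r_0)}{2k_0^t}=\frac{12\lambda m\Omega\,(r_0-M)}{r_0^2(r_0+3M)}.\tag{15}
$$

The gravitational-led ($g$) and scalar-led ($s$) solutions are

$$
\begin{aligned}
\omega_g&=\omega_2-\kappa\tan\alpha,&(C_1,C_2)&=(\cos\alpha,\ \sin\alpha),\\
\omega_s&=\omega_0+\kappa\tan\alpha,&(C_1,C_2)&=(-\sin\alpha,\ \cos\alpha),
\end{aligned}\tag{16}
$$

where $\tan2\alpha=\kappa/d=6\lambda m^2\Omega^2r_0/M$. By Eq. (8), this is

$$
\boxed{\ \tan2\alpha=\frac{24\,\lambda\,m^2}{(r_0+3M)^2}\ },\qquad0\le\alpha<\frac\pi4.\tag{17}
$$

We also need the envelopes far from the ring. Once Eq. (14) holds, the algebraic terms in Eq. (13) vanish at $r_0$ and cancel the zero of $k^r$. Since $\lambda\mathcal C=O(\sin\alpha)$, both components obey $\partial_rC_i/C_i=O(1/m)$, even when $\alpha$ is small.

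At infinity and at the horizon, $k^t/k^r\to\pm dr_*/dr$, where $r_*$ is the tortoise coordinate. These limits replace $e^{\pm i\omega_{2,0}r_*}$ by $e^{\pm i\omega r_*}$, as the QNM boundary conditions require. The remaining terms are integrable at both ends. Hence the radiated fields are mixed by the same angle $\alpha$, with relative error $O(1/m)$.

### B. Comparison with known frequencies

The frequencies in Eq. (16) provide a check of $\kappa$ and $d$. For $\alpha\ll1$,

$$
\omega_g-\omega_2=-\frac{\kappa^2}{2d}=-\frac{144\,\lambda^2m^3\Omega\,(r_0-M)}{r_0^2(r_0+3M)^3}.\tag{18}
$$

At $a=0$ the relative shifts of the two modes are $\mp\frac4{27}\zeta^2m^2$. In the opposite regime, $\kappa\gg d$, they are $\mp\frac49\zeta$. These reproduce the leading terms of Eqs. (4.34) and (4.32) of Ref. [7], which were derived from the Schwarzschild master equations by taking the two limits in opposite orders.

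Table I tests the spin dependence. The agreement at $m=2$ is better than the expansion guarantees. For example, the imaginary part of the shift, which is subleading here, is a third of the real part at $a=0$ [6].

**Table I.** $M\,{\rm Re}(\omega_g-\omega_2)/\zeta^2$ for the polar 220 mode.

| $a/M$ | 0 | 0.5 | 0.7 |
|---|---|---|---|
| Eq. (18) | −0.23 | −0.45 | −0.64 |
| Fitting polynomial of Chung and Yunes [6] | −0.22 | −0.47 | −0.62 |

## V. Ringdown Excitation in Shift-Symmetric sGB Gravity

Far away in the equatorial plane, one doublet contributes

$$
r\begin{pmatrix}h_+\\\chi\end{pmatrix}=\left[\begin{pmatrix}A_g\\B_g\end{pmatrix}e^{-i\omega_gu}+\begin{pmatrix}A_s\\B_s\end{pmatrix}e^{-i\omega_su}\right]e^{im\phi}+{\rm c.c.}\tag{19}
$$

The retarded time $u$ has its origin within $O(M)$ of the onset of the ringdown. At leading order these complex amplitudes are proportional, with a common factor, to the coefficients of unit-normalized harmonics that have equal signs on the equator.

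### A. Relations independent of the progenitor

The ratio of scalar field to strain within one mode is a property of the remnant alone. Equation (16) gives

$$
\boxed{\ B_g=A_g\tan\alpha,\qquad A_s=-B_s\tan\alpha\ }\tag{20}
$$

with relative error $O(1/m)$. These relations hold in the linear ringdown of any merger, however nonlinear the merger was.

The second relation determines the scalar-led strain from the scalar waveform, in which that mode is much easier to see [8]. Together the two relations imply $A_gA_s=-B_gB_s$, which involves neither the coupling nor the spin.

### B. Response to a given source

The linearized operator $\mathsf L(\omega)$ follows from an action, and the background is invariant under $(t,\phi)\to(-t,-\phi)$. The adjoint $\tilde\Psi$ of a mode $\Psi=(h,\chi)$ is therefore its image under this map. Up to a universal constant, the residue of the Green's function gives the excited field as [2,19]

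$$
\Psi\,\frac{\int d^4x\sqrt{-g}\,\left(\frac12T^{\mu\nu}\tilde h_{\mu\nu}+J\tilde\chi\right)}{\langle\tilde\Psi,\partial_\omega\mathsf L\,\Psi\rangle}.\tag{21}
$$

The bracket is bilinear. Its radial integral runs along a complex contour on which the mode decays at both ends.

The integrand of the bracket contains $e^{2imZ}$, whose stationary point is $r_0$. By Eq. (13), the bracket is thus $2k_0^t(C_1^2+C_2^2)\langle\tilde\psi,\psi\rangle$ at leading order. Since $C_1^2+C_2^2=1$, it takes the same value for both coupled modes and both Kerr modes.

Let $I_h$ and $I_\chi$ be the overlaps of $\frac12T^{\mu\nu}$ and $J$ with the adjoint Kerr modes, and put $\xi=I_\chi/I_h$. Let $A^{\rm GR}$ be the strain amplitude that the same $T^{\mu\nu}$ excites in GR. Then $\xi A^{\rm GR}$ is the amplitude that $J$ excites in a free scalar field.

We assume that the overlaps are dominated by a region, or a complex saddle point, within $O(M)$ of the ring and of the time origin. We verify this for a plunge in Sec. V C. The envelopes and the factors $e^{i(\omega-\omega_{2,0})t}$ are then constant over that region up to $O(1/m)$, and the numerator of Eq. (21) is $C_1I_h+C_2I_\chi$. The strain amplitude of each mode is therefore $A^{\rm GR}C_1(C_1+\xi C_2)$, that is,

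$$
\boxed{\ \frac{A_g}{A^{\rm GR}}=\cos^2\alpha+\xi\sin\alpha\cos\alpha,\qquad\frac{A_s}{A^{\rm GR}}=\sin^2\alpha-\xi\sin\alpha\cos\alpha\ }\tag{22}
$$

These expressions are exact at $\lambda=0$. The symmetry $(\lambda,\varphi)\to(-\lambda,-\varphi)$ makes the response of $h$ to $T^{\mu\nu}$ even in $\lambda$, and its response to $J$ odd. The error in Eq. (22) is therefore $O[(\alpha^2+|\xi|\alpha)/m]$.

For real $\xi\ge0$, the gravitational-led amplitude first grows with the coupling, up to a factor $\frac12(1+\sqrt{1+\xi^2})$. It falls below its GR value once $\tan\alpha>\xi$, and the scalar-led amplitude changes sign at the same point.

For large $\zeta m^2$ the two ratios tend to $\frac12(1\pm\xi)$. A purely gravitational source then divides the strain equally between the two families. This happens while $\zeta\to0$, far from any loss of hyperbolicity of the remnant.

### C. Merger with a small mass ratio

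We now calculate $\xi$ for a non-spinning BH of mass $M_2$ that plunges from the innermost stable circular orbit (ISCO), orbiting in the same sense as the mode. The limit $M_2/M\to0$ is taken before $m\to\infty$.

The small BH acts as a particle with four-velocity $U$ and scalar charge $q$ [20]. By Eq. (3), such a particle carries the field $4q/r$. Matching to the BH hair $2\lambda/(M_2r)$ [16] gives $q=\lambda/(2M_2)$, at leading order in $\lambda/M_2^2$.

Since $z\cdot U=0$, the overlaps are

$$
I_\chi=q\int\tilde\psi\,d\tau,\qquad I_h=-\frac{M_2}2\int(e\cdot U)^2\,\tilde\psi\,d\tau.\tag{23}
$$

Here $\tilde\psi\propto e^{im\Phi}$ with $\Phi=\Omega t-\phi+Z(r)$, and $e$ is the polarization vector belonging to the null vector $\tilde k=m\nabla\Phi$.

The phase is stationary where $\tilde k\cdot U=0$. This cannot happen on the real worldline, because $U$ is timelike. Appendix B shows that, for every $|a|<M$, both integrals are dominated by a complex solution of this equation.

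The location of that saddle is not needed. In the three-dimensional equatorial tangent space, the vectors orthogonal to $\tilde k$ are spanned by $\tilde k$ and $e$. At the saddle, therefore, $U=c\,\tilde k+(e\cdot U)e$ for some number $c$, and

$$
(e\cdot U)^2=U\cdot U=-1.
$$

All other factors are common to the two integrals, so

$$
\xi=\frac{2q}{M_2}=\frac\lambda{M_2^2}\tag{24}
$$

up to relative $O(1/m)$. The force $q\nabla\bar\varphi$ displaces the orbit by $O(\xi\zeta)$. This changes the overlaps by a fraction $O(\xi\zeta m)$, which is within the error of Eq. (22).

In this limit $\alpha/\xi=12m^2M_2^2/(r_0+3M)^2\ll1$. Equations (20), (22) and (24) then give

$$
\boxed{\ \frac{A_s}{A_g}=-\frac{12\,\lambda^2m^2}{M_2^2\,(r_0+3M)^2},\qquad\frac{B_s}{A_g}=\frac\lambda{M_2^2},\qquad\frac{B_g}{A_g}=\frac{12\,\lambda m^2}{(r_0+3M)^2}\ }\tag{25}
$$

These ratios do not depend on $n$ or $j$. The scalar-led mode starts in antiphase with the gravitational-led one. Small changes of the worldline, such as those due to self-force, alter $A^{\rm GR}$ but cancel in the ratios.

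### D. Implications for QNM extraction

Table II evaluates Eq. (17) for a remnant like the most strongly coupled one in Ref. [11], with $a/M=0.68$, $r_0=2.05M$ and $\zeta=0.046$. These are leading-order values, and their $O(1/m)$ corrections can be substantial.

**Table II.** Mixing at $a/M=0.68$ and $\zeta=0.046$.

| $m$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\tan2\alpha$ | 0.17 | 0.39 | 0.69 | 1.08 | 1.56 |
| $-A_s/B_s$ | 0.09 | 0.19 | 0.31 | 0.44 | 0.55 |
| $A_s/A^{\rm GR}$ for $\xi=0$ | 0.007 | 0.03 | 0.09 | 0.16 | 0.23 |

The power series of Eqs. (16) and (22) in $\lambda$ diverge for $\tan2\alpha>1$. At this order, the 550 and 660 modes of that remnant lie beyond their range of convergence. The 660 frequency shift is $1-\tan^2\alpha\approx0.7$ times its $\lambda^2$ term. A departure from $\lambda^2$ scaling in this mode therefore need not be an extraction error.

Large changes in the amplitudes do not imply a large change in the waveform. Equations (16) and (22) give the sum rules

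$$
A_g+A_s=A^{\rm GR},\qquad A_g(\omega_g-\omega_2)+A_s(\omega_s-\omega_2)=-\xi\kappa A^{\rm GR}.\tag{26}
$$

With $w=\sqrt{d^2+\kappa^2}$, the ratio of the complex strain of the doublet to that of the GR mode is

$$
\rho(u)=e^{-idu}\left[\cos wu+i\,\frac{d+\xi\kappa}{w}\sin wu\right].\tag{27}
$$

The term proportional to $\xi$ has modulus at most $|\xi|\kappa u$. The remainder equals 1 at $u=0$, and its derivative has modulus $\kappa^2|\sin wu|/w\le\kappa^2u$. Hence

$$
|\rho(u)-1|\le|\xi|\kappa u+\tfrac12\kappa^2u^2.\tag{28}
$$

Over any fixed number of damping times, $\kappa u=O(1/m)$. The waveform thus stays close to GR even when $A_s$ is comparable to $A_g$.

It follows that a fit which does not resolve the doublet need not measure $A_g$. For $\xi=0$ and $wu\ll1$, Eq. (27) gives $\ln|\rho|\simeq-\kappa^2u^2/2$. A single damped sinusoid, matched at time $u_1$ and extrapolated back to $u=0$, has amplitude $|A^{\rm GR}|e^{\kappa^2u_1^2/2}$. This exceeds the GR value, although the true $|A_g|$ is below it.

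The fitted amplitudes in Ref. [11] tend to increase with $\lambda$, whereas Eq. (22) gives a decrease once $\tan\alpha>\xi$. The two cannot be compared directly. Those fits did not identify the scalar-led partner, and the merger that sources the ringdown itself changes with $\lambda$. Equation (20) is the appropriate test for such simulations.

## VI. Scalarized Remnants

The calculation extends to a general coupling function. We require a stationary, reflection-symmetric remnant with weak hair, such that $\bar\varphi$ and $f'(\bar\varphi)/M^2$ are $O(m^{-2})$ while $f''(\bar\varphi)/M^2$ is $O(1)$.

In Eq. (13), $\lambda$ is replaced by $f'(\bar\varphi)$, and the second line gains the term $f''(\bar\varphi)\mathcal R_{\rm GB}^2C_2$. On the equator $\mathcal R^2_{\rm GB}=48M^2/r^6$. The new term lowers $\omega_0$ by $24M^2f''/(r_0^6k_0^t)$, and so multiplies $d$ by $1-6Mf''/r_0^3$. Provided this factor is nonzero, Eqs. (20) and (22) hold with $|\alpha|<\pi/4$ and

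$$
\tan2\alpha=\frac{24\,f'\,m^2}{(r_0+3M)^2\left(1-6Mf''/r_0^3\right)},\tag{29}
$$

where $f'$ and $f''$ are evaluated on the light ring.

Reference [11] uses $f=\epsilon\lambda(1-e^{-\beta\varphi^2})/(2\beta)$, for which $f'\simeq\epsilon\lambda\bar\varphi$ and $f''\simeq\epsilon\lambda$. After dynamical scalarization the remnant has no hair. Then $\alpha=0$, and the linear strain contains no scalar-led mode.

For spin-induced scalarization, $\epsilon=-1$, the mixing is reduced by the factor $1+6\lambda M/r_0^3$. This factor is about 8 near the threshold $\lambda\approx10M^2$ at $a/M=0.68$. Equation (29) does not describe the stage during which the hair is still growing.

## VII. Conclusions

We have calculated the excitation of both QNM families of a spinning BH in sGB gravity at large multipole. The polar and scalar Kerr modes are separated in frequency by $O(1/m)$ and coupled at a rate $O(\lambda m)$. They therefore mix through the angle (17), which depends on the spin only through the light-ring radius.

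This angle fixes the scalar-led strain in terms of the scalar waveform for any merger. It also gives both strain amplitudes for a prescribed source, to all orders in $\lambda m^2$. For an ISCO plunge at small mass ratio, the scalar-led amplitude and phase are determined relative to the gravitational-led mode.

The modest deviations found in simulations of low harmonics are not a bound on the amplitudes of higher ones. Those change at order unity once $m\sim M/\sqrt\lambda$, while their sum keeps its GR value.

For comparable masses, $A^{\rm GR}$ and $\xi$ must still be taken from simulations. The $1/m$ corrections are also needed before our formulas can be used quantitatively for the 220 mode. A joint fit of the strain and the scalar waveform, with both members of each doublet included, would test Eq. (20) directly.

## Appendix A: Separation of the Scalar and Tensor Kerr Frequencies

Let $K=(r^2+a^2)\omega-am$, $W=K^2/\Delta$ and $x=\cos\theta$. Write the radial Teukolsky function of spin weight $s$ as $\Delta^{-s/2}X$, and let $\Lambda-s$ be the usual radial separation constant. The Teukolsky equations [21] become

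$$
(\Delta X')'+\left[W-\Lambda+is\frac\Delta KW'-s^2\frac{\Delta'^2}{4\Delta}\right]X=0,\tag{A1}
$$

$$
\left[(1-x^2)S'\right]'+\left[\Lambda+2am\omega-a^2\omega^2(1-x^2)-2a\omega sx-\frac{(m+sx)^2}{1-x^2}\right]S=0.\tag{A2}
$$

Each potential has the form $Q_0+sQ_1+s^2Q_2$, with terms of order $m^2$, $m$ and $1$. In both equations, $Q_1$ vanishes at the stationary point of $Q_0$. That point is $r=r_0+O(1/m)$ in Eq. (A1) and $x=0$ in Eq. (A2).

Within $m^{-1/2}$ of the stationary point, each equation is a perturbed harmonic oscillator, and $sQ_1$ acts at leading order as a constant force. Completing the square shifts the potential by

$$
s^2\left[Q_2-\frac{Q_1'^2}{2Q_0''}\right].\tag{A3}
$$

This is the only term quadratic in $s$ at order $m^0$ in the quantization condition. There is no term linear in $s$ in the angular condition, by the symmetry $(x,s)\to(-x,-s)$. There is then none in the radial condition either, because $s=2$ and $s=-2$ have the same frequencies [21].

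At the radial stationary point, $2K'/K=\Delta'/\Delta$. Using also $K''=K'/r$, the bracket in Eq. (A3) is

$$
\frac{\Delta^2W''}{2K^2}-\frac{\Delta'^2}{4\Delta}=\frac{\Delta'}{2r}-1=-\frac M{r_0}.
$$

At $x=0$ we have $Q_0=\Lambda-(m-a\omega)^2$, $Q_0''=-2(m^2-a^2\omega^2)$, $Q_1'=-2(m+a\omega)$ and $Q_2=0$. The bracket is

$$
\frac{m+a\omega}{m-a\omega}\simeq\frac{b+a}{b-a}=\frac{3M}{r_0}.
$$

Adding the two quantization conditions eliminates $\Lambda$:

$$
W_{\rm stat}(\omega)-(m-a\omega)^2+\frac{2s^2M}{r_0}=F_{jn}(\omega)+O(1/m).\tag{A4}
$$

The oscillator terms $F_{jn}$ are independent of $s$, and $\partial_\omega F_{jn}=O(1)$. By Eq. (9), the first two terms have $\omega$-derivative $2r_0^2k_0^t$ at leading order, which is $O(m)$. Subtracting the cases $s=0$ and $s=2$ gives $\omega_0-\omega_2=4M/(r_0^3k_0^t)$, which is Eq. (12). At $a=0$ this equals $4/(9\sqrt3\,mM)$, in agreement with Ref. [22].

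## Appendix B: Saddle Point of the Plunge Integrals

Let $E$ and $L$ be the specific energy and angular momentum of the ISCO, and $r_I>r_0$ its radius. They satisfy $E<1$ and $L>aE$. With $P=E(r^2+a^2)-aL$, the geodesic equations give [23]

$$
r^2\frac{dr}{d\tau}=-\sqrt V,\qquad V=P^2-\Delta\left[r^2+(L-aE)^2\right]=(1-E^2)\,r\,(r_I-r)^3,
$$

$$
r^2\frac{d(t-b\phi)}{d\tau}=N\equiv\frac{P_0P}\Delta-(b-a)(L-aE).
$$

Along the orbit, therefore,

$$
\Phi'(r)=\Omega\left[\frac{\sqrt{V_0}}\Delta-\frac N{\sqrt V}\right].\tag{B1}
$$

Put $\eta=Eb-L$. It is positive, being proportional to $-k\cdot U$ at the ring. Using $P=EP_0+a\eta$, one finds

$$
\Delta N=EV_0+\eta\,r\left[br-2M(b-a)\right],\tag{B2}
$$

$$
\Delta^2N^2-VV_0=\Delta\,r^3\left[(r-r_0)^2(r+2r_0)+\eta^2r\right].\tag{B3}
$$

Equations (B2) and (8) show that $N>0$ for $r\ge r_0$ and for $r\le-2r_0$. Away from $r=0$, the zeros of $\Phi'$ are roots of the cubic in Eq. (B3). This cubic has no non-negative root, and its roots sum to zero. It thus has one negative root and a complex pair, all simple.

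*Deformation of the contour.* As $r$ decreases from $r_I$ to $r_+$, $\Phi$ increases from $-\infty$ to $+\infty$. The overlaps (23) are thus Fourier integrals in $\Phi$. Any divergence at the horizon is removed by the usual analytic continuation [2].

Raise the contour to ${\rm Im}\,\Phi=c>0$. Its preimage moves into the lower half of the $r$ plane, where $\Phi$ and the mode functions are analytic. We claim that, as $c$ grows, the contour meets a zero of $\Phi'$ before it touches any other point of the real axis.

Suppose it first touches the axis at $r_1$. Then $\Phi$ must map the lower side of $r_1$ onto a set containing the whole lower side of $\Phi(r_1)$. If $\Phi'(r_1)$ is finite and nonzero, this requires $\Phi'(r_1)>0$. The horizons, $r_I$ and infinity lie at infinite $\Phi$. The remaining cases are as follows.

1. For $r_1>r_I$ or $r_1\le-2r_0$, $\sqrt{V_0}$ is real, $\sqrt V$ is imaginary and $N\neq0$. So $\Phi'$ is not real.
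2. For $-2r_0<r_1<0$, both square roots are imaginary, and so is $\Phi'$.
3. Near $r_1=0$, $\Phi'\simeq-2\Omega(b-a)\sqrt{2Mr}/\Delta$. The argument of $\Phi-\Phi(0)$ covers $(-\pi/2,\pi)$ for $a\ne0$, and $(-\pi/2,0)$ for $a=0$. Neither range contains $(-\pi,0)$.
4. For $0<r_1<r_-$, $\Phi'$ is real and has no zero. It is negative by the expansion in case 3.
5. On $(r_-,r_+)$, $\Phi'$ is positive and ${\rm Im}\,\Phi$ is constant, so the contour would coincide with this interval. For $a\ne0$ it would then end at the pole $r_-$ instead of at $r_I$. For $a=0$ it would reach $r=0$, which case 3 excludes.

On the other hand, $\Phi$ is logarithmic at $r_+$. An unobstructed contour would therefore reach the interval $(r_-,r_+)$ at a finite value of $c$. Hence a zero of $\Phi'$ must be met first.

This zero is a nondegenerate saddle. It lies at $r\ne r_0$, where the WKB prefactor is nonzero, and it gives both integrals with relative error $O(1/m)$. If two zeros are met at the same $c$, each gives the ratio (24). The result then holds unless their contributions cancel accidentally.

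*Validity of Eq. (11) at complex $r$.* The WKB form of the ingoing solution holds at every point that can be reached from the horizon along a path that avoids turning points and on which $|e^{imZ}|$ does not decrease [24].

The function ${\rm Im}\,Z$ is harmonic in the lower half-plane, has no critical point there, and tends to $-\infty$ with ${\rm Im}\,r$. On the real axis it is largest on $(r_-,r_+)$. Moving away from this interval, it drops at the horizons and along $(-2r_0,0)$, and is constant elsewhere. It therefore has no other local maximum, and every point of the half-plane can be reached from $r_+$ with ${\rm Im}\,Z$ non-increasing. No second exponential appears in the region swept by the contour.

## References

[1] E. Berti et al., arXiv:2505.23895.

[2] E. W. Leaver, Phys. Rev. D **34**, 384 (1986).

[3] M. H.-Y. Cheung, E. Berti, V. Baibhav, and R. Cotesta, arXiv:2310.04489.

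[4] M. De Amicis, E. Cannizzaro, G. Carullo, and L. Sberna, arXiv:2506.21668; *Quasinormal ringing of Kerr black holes. III*, arXiv:2512.07959.

[5] J. L. Blázquez-Salcedo et al., Phys. Rev. D **94**, 104024 (2016).

[6] A. K.-W. Chung and N. Yunes, arXiv:2405.12280 (Table I contains the fit used here); arXiv:2406.11986.

[7] A. Bryant, H. O. Silva, K. Yagi, and K. Glampedakis, arXiv:2106.09657.

[8] H. Witek, L. Gualtieri, P. Pani, and T. P. Sotiriou, arXiv:1810.05177.

[9] J. Lestingi, G. D'Addario, and T. P. Sotiriou, arXiv:2505.18261; M. Yulo Asuncion, G. D'Addario, and T. P. Sotiriou, arXiv:2607.08619.

[10] F. Crescimbeni et al., arXiv:2408.08956; arXiv:2510.11782.

[11] Z. Hu, D. D. Doneva, S. S. Yazadjiev, and L. Shao, arXiv:2511.20301.

[12] H. L. H. Shum, L. Aresté Saló, M. Bezares, and T. P. Sotiriou, arXiv:2611.03913.

[13] C. F. B. Macedo, O. R. de Medeiros, E. Berti, H. O. Silva, and S. H. Völkel, arXiv:2611.05488.

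[14] T. Takahashi, H. Motohashi, and K. Takahashi, arXiv:2609.34401.

[15] G. Raffelt and L. Stodolsky, Phys. Rev. D **37**, 1237 (1988).

[16] T. P. Sotiriou and S.-Y. Zhou, Phys. Rev. D **90**, 124063 (2014).

[17] S. R. Dolan, Phys. Rev. D **82**, 104003 (2010); H. Yang et al., Phys. Rev. D **86**, 104006 (2012).

[18] R. A. Isaacson, Phys. Rev. **166**, 1263 (1968).

[19] Z. Mark, H. Yang, A. Zimmerman, and Y. Chen, Phys. Rev. D **91**, 044025 (2015); S. R. Green et al., Phys. Rev. D **107**, 064030 (2023).

[20] A. Maselli, N. Franchini, L. Gualtieri, and T. P. Sotiriou, Phys. Rev. Lett. **125**, 141101 (2020).

[21] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973); S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).

[22] S. R. Dolan and A. C. Ottewill, Class. Quantum Grav. **26**, 225003 (2009).

[23] A. Mummery and S. Balbus, Phys. Rev. Lett. **129**, 161101 (2022).

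[24] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.
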